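\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\nspl}{\mathrm{nspl}}
\newcommand{\Kra}{\mathrm{Kra}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
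\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=\textup{(\roman*)}}
\title[Homogeneous coordinates on splitting models]{Homogeneous coordinates on
ramified unitary splitting models at maximal parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Luo and Shi that the
splitting model of a ramified unitary group of signature $(n-1,1)$ at maximal
parahoric level has semi-stable reduction. Up to the action of a
three-dimensional torus, the whole model is given by the two equations
$xyz=\pi$ and $Q(b)=yw$, where $Q$ is a nondegenerate quadratic form. We also
recover its identification with a blow-up of the canonical local model, and we
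obtain a moduli description.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The canonical integral model of a unitary Shimura variety is usually singular at
a ramified prime. Splitting models \cite{Kra,PR05} improve the singularities by
adding a step to the Hodge filtration. For signature $(n-1,1)$ and maximal
parahoric level, He, Luo and Shi \cite{HLS} showed that the flat closure of the
resulting moduli space has semi-stable reduction. They start from the matrix
equations of the canonical local model \cite{Luo}, adjoin the new data, and
eliminate variables on four classes of affine charts.

In this paper we choose the data in the opposite order. The new data are two
lines. Once these are fixed, the Hodge filtration lies between a module of rank
$n-1$ and a module of rank $n+1$, so it moves in a projective line. The splitting
model is a hypersurface in this $\BP^1$-bundle, and its equation is found by
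evaluating one pairing. No equations for the canonical local model are needed,
and all levels are treated at once.

\subsection{Canonical local model}
Let $F/F_0$ be a ramified quadratic extension of complete discretely valued
fields, with perfect residue field $\kappa$ of characteristic different from $2$.
Fix a uniformizer $\pi$ of $F$ with $\pi^2\in F_0$. Throughout the paper,
\[
  n\geq 3\qquad\text{and}\qquad 0\leq 2k<n.
\]
The level is given by a vertex lattice of type $2k$ in a hermitian space of
dimension $n$. The inequality $2k<n$ says that the lattice is not $\pi$-modular.
We omit $k$ and the signature $(n-1,1)$ from the notation.

The \emph{canonical local model} $M^{\loc}$ is a flat projective $O_F$-scheme with
generic fiber $\BP^{n-1}_F$. Its points over an $O_F$-algebra $R$ are certain
pairs of direct summands of rank $n$,
\[
  \CF_i\subset\Lambda_i\otimes_{O_{F_0}}R,\qquad i=k,\ n-k,
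\]
where $\Lambda_k\subset\Lambda_{n-k}$ are standard lattices; see
\S\ref{sec:loc}. The \emph{worst point} $*$ is the $\kappa$-point with
$\CF_i=\Pi(\Lambda_i\otimes\kappa)$, where $\Pi=\pi\otimes1$. Let
$Z_1,\dots,Z_c$ be the irreducible components of the special fiber of $M^{\loc}$.

\subsection{Splitting model}
The \emph{naive splitting model} $M^{\nspl}$ classifies points of $M^{\loc}$
together with lines $\CF_i^0\subset\CF_i$ which are compatible with the
transition maps and satisfy the \emph{Kr\"amer condition}
\begin{equation}\label{eq:kramer}
  (\Pi+\pi)\CF_i\subset\CF_i^0,\qquad(\Pi-\pi)\CF_i^0=0.
\end{equation}
The \emph{splitting model} $M^{\spl}$ is the scheme-theoretic closure of its
generic fiber. Forgetting the lines gives $\tau:M^{\spl}\to M^{\loc}$. Our goal is
a simple proof of the following result.

\begin{theorem}[{\cite[Thm.~1.3.1]{HLS}}; see \S\ref{sec:proof}]\label{thm:main}
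Let $n\geq3$ and $0\leq 2k<n$.
\begin{enumerate}
\item The scheme $M^{\spl}$ is flat over $O_F$, has dimension $n$, and has
semi-stable reduction.
\item Its special fiber has exactly $c+1$ irreducible components
$\wt Z_1,\dots,\wt Z_c,\Exc$, each smooth of dimension $n-1$.
\item We have $\tau(\wt Z_i)=Z_i$ for $1\leq i\leq c$, and $\tau(\Exc)=\{*\}$.
\end{enumerate}
\end{theorem}

The proof also recovers the value of $c$. It is $1$ if $k=0$ or $n-2k=1$, it is
$3$ if $n-2k=2$, and it is $2$ otherwise. The main step is the following
presentation, in which $Q$ is the split quadratic form in $n-2k$ variables and a
tuple is called \emph{unimodular} if its entries generate the unit ideal.

\begin{theorem}[see \S\ref{sec:equation}]\label{thm:coord}
Let $T$ be the $O_F$-scheme of tuples
$(a,b,x,y,z,w)\in\BA^{2k}\times\BA^{n-2k}\times\BA^4$ such that
\[
  xyz=\pi,\qquad Q(b)=yw,
\]
and such that $(yza,b)$, $(a,xb)$ and $(z,w)$ are unimodular. There is a diagram
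\[
  M^{\spl}\longleftarrow T\longrightarrow\Spec O_F[x,y,z]/(xyz-\pi)
\]
whose left arrow is a Zariski locally trivial $\BG_m^3$-torsor and whose right
arrow is smooth.
\end{theorem}

The second structure theorem of \cite{HLS} follows without further computation.

\begin{theorem}[{\cite[Thm.~1.3.3]{HLS}}; see \S\ref{sec:blowup}]\label{thm:blowup}
The morphism $\tau$ is the blow-up of $M^{\loc}$ at the reduced point $*$. Its
exceptional divisor is $\Exc$, and the strict transform of $Z_i$ is $\wt Z_i$.
\end{theorem}

\subsection{Signature conditions}
Let $M^{\Kra}$ be the variant of $M^{\nspl}$ in which $(\CF_i)$ is only required
to lie in the naive local model. We reprove the equality $M^{\Kra}=M^{\nspl}$ of
\cite[Thm.~1.4.1]{HLS} in Theorem~\ref{thm:kra}. In Theorem~\ref{thm:moduli} we
show that one explicit identity cuts out $M^{\spl}$ in $M^{\Kra}$. This provides
the moduli description asked for in \cite[\S1.6]{HLS}. Such descriptions were
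known for $k=0$ and for $n-2k\leq2$, see \cite[\S2.5]{HLS}; we know of none in the
remaining cases.

\subsection{Comments}
For $k=0$, the semi-stable model is due to Pappas \cite{Pap} and Kr\"amer
\cite{Kra}, and their constructions are compared in \cite[Appendix~A]{Shi}.
Semi-stable splitting models were constructed by Richarz for $n-2k=1$ (see
\cite[Rem.~3.3]{ZZa}) and by Yu \cite{Yu} for $n-2k=2$. For the other values of
$k$, the closest work besides \cite{HLS} is that of Zachos and Zhao \cite{ZZa}.
They add only one line, simplify the matrix equations on charts over the worst
point, and blow up once more. They find charts which are smooth over $uxy=2\pi$,
and in \cite[Appendix]{ZZb} they identify their model with $M^{\spl}$.

Our proof uses none of these results. In particular, it needs neither the
strengthened spin condition nor any prior knowledge of the special fiber of
$M^{\loc}$. It does borrow several ideas.
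\begin{itemize}
\item The module of rank $n-1$ attached by duality to a splitting line appears in
\cite[\S3]{How}, \cite[Prop.~2.4]{BH} and \cite[\S2.4]{HLS}. For $k=0$, Kr\"amer
\cite{Kra} already describes one component of the special fiber as a
$\BP^1$-bundle over a quadric.
\item The scheme of pairs of linked lines is the classical local model of
Drinfeld type \cite{Mus,Gor}. Its special fiber occurs in \cite{HLS} as the fiber
of $M^{\nspl}$ over $*$. For orthogonal groups, Pappas and Zachos \cite{PZ}
compare the blown-up local model with a scheme of linked isotropic lines.
\item Replacing affine charts by one torsor under a torus is familiar from toric
geometry \cite{Cox}.
\item Recovering $\CF_i^0$ from the image of $\Pi+\pi$ goes back to \cite{Kra}.
The trace and the $2\times2$ minors of this operator are used on charts of the
blow-up in \cite{Shi,HLS}. Our \S\ref{sec:worst} is a coordinate-free form of
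these steps.
\end{itemize}
What we add is the embedding of the entire integral model in a $\BP^1$-bundle over
the scheme of linked lines, and the equation of its image. We do not discuss the
results of \cite{HLS} on special cycles.

\subsection{The structure of the paper}
Section~\ref{sec:moduli} contains the definitions and their formal consequences.
Theorems~\ref{thm:coord} and~\ref{thm:main} are proved in
Section~\ref{sec:regularity}, and Theorem~\ref{thm:blowup} in
Section~\ref{sec:resolution}. Section~\ref{sec:applications}, which is not needed
for these proofs, treats the signature conditions.

\subsection{Notations}\label{sec:notation}
\begin{itemize}
\item The letter $R$ denotes an $O_F$-algebra. In $O_F\otimes_{O_{F_0}}R$ we write
$\Pi=\pi\otimes1$ and $\pi=1\otimes\pi$. A \emph{line} in a finite projective
$R$-module is a direct summand of rank one.
\item The generic and special fibers of an $O_F$-scheme $X$ are $X_\eta$ and
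$X_s$. If $X$ is flat, then $\CO_X$ has no $\pi$-torsion. Hence a morphism from
$X$ factors through a closed subscheme as soon as its restriction to $X_\eta$
does, and two morphisms from $X$ to a separated $O_F$-scheme agree as soon as they
agree on $X_\eta$. We refer to this as \emph{density}.
\item A flat $O_F$-scheme $X$ of finite type has \emph{semi-stable reduction} if
$X$ is regular, $X_\eta$ is smooth, $X_s$ is reduced, and each nonempty
scheme-theoretic intersection of $j\geq1$ distinct irreducible components of $X_s$
is smooth over $\kappa$ and of codimension $j$ in $X$. This is the strict form of
the notion.
\end{itemize}

\section{Moduli problems}\label{sec:moduli}

\subsection{Basic setup}\label{sec:setup}
We use the conventions of \cite{PR09,HLS}. Let $V=F^n$, with basis
$e_1,\dots,e_n$ and hermitian form
$\phi(\alpha e_i,\beta e_j)=\bar\alpha\beta\,\delta_{i,n+1-j}$. The form
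$(u,v)=\frac12\tr_{F/F_0}\phi(u,v)$ is symmetric and $F_0$-bilinear, and
$(\pi u,v)=-(u,\pi v)$. Define $O_F$-lattices $\Lambda_i$ for $i\in\BZ$ by
\[
  \Lambda_i=\langle\pi^{-1}e_1,\dots,\pi^{-1}e_i,e_{i+1},\dots,e_n\rangle
  \quad(0\leq i<n),\qquad\Lambda_{i-n}=\pi\Lambda_i.
\]
Then $\Lambda_i$ and $\Lambda_{n-i}$ are dual for $(\,,\,)$. Given $R$, put
$N_i=\Lambda_i\otimes_{O_{F_0}}R$. We obtain perfect $R$-bilinear pairings
\begin{equation}\label{eq:pairing}
  (\,,\,):N_i\times N_{n-i}\longrightarrow R,\qquad(\Pi u,v)=-(u,\Pi v).
\end{equation}
Let $\lambda:N_k\to N_{n-k}$ be induced by the inclusion, and let
$\lambda':N_{n-k}\to N_k$ be induced by multiplication by $\pi$ on $V$.

Consider the free $O_{F_0}$-modules
\[
  A=\langle\pi^{-1}e_1,\dots,\pi^{-1}e_k,e_{n-k+1},\dots,e_n\rangle_{O_{F_0}},
  \qquad B=\langle e_{k+1},\dots,e_{n-k}\rangle_{O_{F_0}}.
\]
They satisfy
\begin{equation}\label{eq:AB}
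\begin{gathered}
  \Lambda_k=O_F\otimes_{O_{F_0}}(A\oplus B),\qquad
  \Lambda_{n-k}=O_F\otimes_{O_{F_0}}(A\oplus\pi^{-1}B),\\
  \phi(A,A)\subset\pi^{-1}O_{F_0},\qquad\phi(A,B)=0,\qquad
  \phi(B,B)\subset O_{F_0}.
\end{gathered}
\end{equation}
On $B$ we have the nondegenerate quadratic form
\[
  Q(b)=\tfrac12\phi(b,b)=\tfrac12\sum_{i=k+1}^{n-k}b_ib_{n+1-i}.
\]
Write $A_R=A\otimes R$ and $B_R=B\otimes R$. For $b\in B_R$, let $\Pi^{-1}b$ be the
corresponding element of $(\pi^{-1}B)\otimes R\subset N_{n-k}$. In the pairing
$N_k\times N_{n-k}\to R$, the parts coming from $A$ and from $B$ are orthogonal.
Moreover, $\pi^{-1}$ has trace zero and $(\,\cdot\,,\pi\,\cdot\,)$ is alternating
on $V$. So for $a\in A_R$ and $b\in B_R$ we have
\begin{equation}\label{eq:values}
  (a,a)=(a,\Pi a)=(b,\Pi^{-1}b)=0,\qquad(b,b)=2Q(b).
\end{equation}

\subsection{Canonical local model}\label{sec:loc}
Put $[k]=\{\pm k\}+n\BZ$.

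\begin{definition}
The \emph{naive local model} $M^{\naive}$ is the projective $O_F$-scheme whose
$R$-points are the families $(\CF_i\subset N_i)_{i\in[k]}$ with the following
properties.
\begin{enumerate}[label=(LM\arabic*)]
\item $\CF_i$ is a $\Pi$-stable $R$-direct summand of rank $n$.
\item For $i<j$, the map $N_i\to N_j$ sends $\CF_i$ into $\CF_j$.
\item The isomorphism $\pi\otimes1:N_i\to N_{i-n}$ sends $\CF_i$ onto $\CF_{i-n}$.
\item $\CF_{n-i}=\CF_i^\perp$.
\item The characteristic polynomial of $\Pi$ on $\CF_i$ is
$(X+\pi)^{n-1}(X-\pi)$.
\end{enumerate}
The \emph{canonical local model} $M^{\loc}$ is the scheme-theoretic closure of
$M^{\naive}_\eta$ in $M^{\naive}$.
\end{definition}

By (LM3) and (LM4), any one $\CF_i$ determines the whole family.

\subsection{Splitting model}
\begin{definition}
The \emph{Kr\"amer model} $M^{\Kra}$ is the projective $O_F$-scheme of families
$(\CF_i^0\subset\CF_i)_{i\in[k]}$ such that the $\CF_i$ satisfy (LM1)--(LM4), the
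$\CF_i^0$ are lines satisfying the analogues of (LM2) and (LM3), and
\eqref{eq:kramer} holds.

Since \eqref{eq:kramer} implies (LM5), there is a forgetful morphism
$M^{\Kra}\to M^{\naive}$. The \emph{naive splitting model} $M^{\nspl}$ is the
preimage of $M^{\loc}$. The \emph{splitting model} $M^{\spl}$ is the
scheme-theoretic closure of $M^{\nspl}_\eta$ in $M^{\nspl}$.
\end{definition}

The closed subscheme $M^{\nspl}\subset M^{\Kra}$ contains $M^{\Kra}_\eta$. Thus
$M^{\spl}$ is also the closure of $M^{\Kra}_\eta$ in $M^{\Kra}$.

\subsection{Basic properties}
The module $N_i$ is free of rank $n$ over $R[\Pi]/((\Pi-\pi)(\Pi+\pi))$. Hence
\[
  N_i^{\pm}:=(\Pi\pm\pi)N_i=\ker(\Pi\mp\pi)
\]
are $R$-direct summands of rank $n$, and $\Pi+\pi$ induces isomorphisms
\begin{equation}\label{eq:L}
  L_i:=\Lambda_i\otimes_{O_F}R=N_i/N_i^-\xrightarrow{\ \sim\ }N_i^+
\end{equation}
which commute with the transition maps. By \eqref{eq:pairing}, the orthogonal
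complement of $(\Pi\pm\pi)N_i$ is the kernel of $\Pi\mp\pi$, that is,
\begin{equation}\label{eq:perp}
  (N_i^{\pm})^\perp=N_{n-i}^{\pm}.
\end{equation}
In particular, the induced pairing $N_k^-\times L_{n-k}\to R$ is perfect.

\begin{lemma}\label{lem:generic}
Let $R$ be an $F$-algebra, so that all $N_i$ equal
$N=V\otimes_{F_0}R=N^+\oplus N^-$. The $R$-points of $M^{\naive}$, and likewise
those of $M^{\Kra}$, correspond to the lines $\CF^+\subset N^+$ via
\[
  \CF_i=\CF^+\oplus\bigl(N^-\cap(\CF^+)^\perp\bigr),\qquad\CF_i^0=\CF^+.
\]
In particular, $\tau$ induces an isomorphism
$M^{\spl}_\eta\simeq M^{\loc}_\eta\simeq\BP^{n-1}_F$.
\end{lemma}

\begin{proof}
By (LM2), the module $\CF=\CF_i$ is independent of $i$. It is $\Pi$-stable if and
only if $\CF=\CF^+\oplus\CF^-$ with $\CF^\pm\subset N^\pm$, and then (LM3) is
automatic. Condition (LM5) says that $\CF^+$ is a line. By \eqref{eq:perp},
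condition (LM4) says that $\CF^-=N^-\cap(\CF^+)^\perp$. Finally,
\eqref{eq:kramer} says that $\CF^+\subset\CF_i^0\subset\CF^+$.
\end{proof}

\subsection{The worst point}\label{sec:worst}
Over $R=\kappa$, the family $\CF_i=N_i^-=\Pi N_i$ satisfies (LM1)--(LM5). It defines
the closed point $*=\Spec\kappa$ of $M^{\naive}$. Let $\fkm$ be its ideal sheaf.
We will see in Proposition~\ref{prop:components} that $*$ lies in $M^{\loc}$.

\begin{lemma}\label{lem:worst}
For each $i\in[k]$, the zero scheme in $M^{\naive}$ of the endomorphism $\Pi+\pi$
of $\CF_i$ is $*$. In other words, its matrix entries generate $\fkm$ locally.
\end{lemma}

\begin{proof}
The endomorphism vanishes at $*$. Suppose that it vanishes at an $R$-point. Its
trace is $2\pi$ by (LM5), so $R$ is a $\kappa$-algebra. Also $\CF_i\subset N_i^-$,
and equality holds because both are direct summands of rank $n$. Since $\CF_i$
determines the family, the $R$-point factors through $*$.
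\end{proof}

\begin{proposition}\label{prop:lift}
Let $X$ be a flat $O_F$-scheme, and let $X\to M^{\loc}$ be a morphism such that the
ideal $\fkm\CO_X$ is invertible. Then the morphism lifts uniquely to $M^{\spl}$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:generic} and density. We may therefore
assume that $X=\Spec R$, that the $\CF_i$ are free, and that $\fkm R$ is generated
by a nonzerodivisor $e$. Note that $e$ divides $\pi$. By Lemma~\ref{lem:worst}, on
$\CF_i$ we have $\Pi+\pi=e\theta_i$ for a matrix $\theta_i$ whose entries generate
the unit ideal.

Over $R[1/\pi]$, the image of $\theta_i$ is the line $\CF^+$ of
Lemma~\ref{lem:generic}. So the $2\times2$ minors of $\theta_i$ vanish in
$R[1/\pi]$, and hence in $R$. Locally some entry of $\theta_i$ is a unit, and then
every column is a multiple of the column containing that entry. Thus
$\CF_i^0:=\theta_i(\CF_i)$ is a line. The family $(\CF_i^0,\CF_i)_{i=k,n-k}$ is an
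$R$-point of a product of Grassmannians. It lies in the closed subscheme
$M^{\spl}$ over $R[1/\pi]$, hence over $R$ by density.
\end{proof}

\begin{corollary}\label{cor:away}
The morphism $\tau:M^{\spl}\to M^{\loc}$ is an isomorphism over
$M^{\loc}\setminus\{*\}$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:lift} gives a section over $M^{\loc}\setminus\{*\}$. It is
inverse to $\tau$ on generic fibers, hence everywhere by density.
\end{proof}

\section{Regularity of the splitting model}\label{sec:regularity}

\subsection{A bundle of projective lines}\label{sec:bundle}
Call two lines $\ell\subset L_k$ and $\ell'\subset L_{n-k}$ \emph{linked} if
$\lambda\ell\subset\ell'$ and $\lambda'\ell'\subset\ell$. Let $\CH\subset N_k$ and
$\CH'\subset N_{n-k}$ be their preimages, and put $\CG=(\CH')^\perp$. By
\eqref{eq:perp},
\[
  \CG\subset N_k^-\subset\CH
\]
are direct summands of ranks $n-1$, $n$ and $n+1$. Let $P$ be the projective
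$O_F$-scheme of triples $(\ell,\ell',\CF)$, where $\ell$ and $\ell'$ are linked,
$\CG\subset\CF\subset\CH$, and $\CF/\CG$ is a line in $\CH/\CG$. It is a
$\BP^1$-bundle over the scheme of linked lines.

\begin{lemma}\label{lem:embed}
For a point of $M^{\Kra}$, let $\ell$ and $\ell'$ correspond to $\CF_k^0$ and
$\CF_{n-k}^0$ under \eqref{eq:L}. Sending the point to $(\ell,\ell',\CF_k)$ defines
a closed immersion $M^{\Kra}\hookrightarrow P$.
\end{lemma}

\begin{proof}
The second half of \eqref{eq:kramer} says that $\CF_i^0\subset N_i^+$, so $\ell$
and $\ell'$ are defined. They are linked because the $\CF_i^0$ are compatible with
the transition maps. The first half says that $\CF_k\subset\CH$ and
$\CF_{n-k}\subset\CH'$. By (LM4), the last inclusion means $\CG\subset\CF_k$. So we
have a morphism to $P$. The triple determines the point, so this is a
monomorphism. A proper monomorphism is a closed immersion
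\cite[Tag~04XV]{Stacks}.
\end{proof}

Let $\wt P\to P$ be the $\BG_m^3$-torsor of generators $s$, $t$, $\xi$ of the line
bundles $\ell$, $\ell'$, $\CF/\CG$. It is trivial Zariski locally on $P$.

\begin{lemma}\label{lem:frames}
The $R$-points of $\wt P$ correspond to the tuples
$(a,b,x,r,z,w)\in A_R\times B_R\times R^4$ such that $xr=\pi$ and such that
$(ra,b)$, $(a,xb)$ and $(z,w)$ are unimodular.
\end{lemma}

\begin{proof}
Use \eqref{eq:AB} to identify both $L_k$ and $L_{n-k}$ with $A_R\oplus B_R$. Then
$\lambda=\diag(1,\pi)$ and $\lambda'=\diag(\pi,1)$. Unimodular vectors $s$ and $t$
span linked lines if and only if $\lambda s=rt$ and $\lambda't=xs$ for some
$r,x\in R$. These scalars are unique, and $\lambda'\lambda=\pi$ gives $xr=\pi$. Let
$a$ be the $A$-component of $t$, and let $b$ be the $B$-component of $s$. The two
relations give
\[
  s=(ra,b),\qquad t=(a,xb).
\]
Conversely, if $xr=\pi$, these vectors satisfy both relations.

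Lift $s$ and $t$ to
\[
  v=ra+b\in N_k,\qquad v'=a+x\Pi^{-1}b\in N_{n-k}.
\]
Then $\CH=Rv\oplus N_k^-$. The pairing $N_k^-\times L_{n-k}\to R$ is perfect and
$t$ is unimodular, so $u\mapsto(u,v')$ maps $N_k^-$ onto $R$, with kernel $\CG$. We
get an isomorphism
\begin{equation}\label{eq:plane}
  \CH/\CG\xrightarrow{\ \sim\ }R^2,\qquad
  zv+u\longmapsto\bigl(z,\,-(u,v')\bigr)\qquad(z\in R,\ u\in N_k^-).
\end{equation}
To give $\CF$ and $\xi$ is therefore to give a unimodular vector $(z,w)\in R^2$.
\end{proof}

\subsection{The equation of the splitting model}\label{sec:equation}
The following lemma is the main computation of the paper.

\begin{lemma}\label{lem:key}
The vector $(\Pi+\pi)v$ lies in $\CH$, and its image under \eqref{eq:plane} is
$2x\cdot\bigl(r,Q(b)\bigr)$.
\end{lemma}

\begin{proof}
We have $(\Pi+\pi)v=2\pi v+(\Pi-\pi)v$, and the last term lies in $N_k^-$. So the
first coordinate is $2\pi=2xr$. By \eqref{eq:pairing} and \eqref{eq:values}, the
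second is
\[
  -\bigl((\Pi-\pi)v,v'\bigr)=(v,\Pi v')+\pi(v,v')
  =r(a,\Pi a)+x(b,b)+\pi r(a,a)+\pi x(b,\Pi^{-1}b)=2xQ(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Consider the closed subscheme of $\wt P$ defined by
\begin{equation}\label{eq:rho}
  \rho:=zQ(b)-wr=0.
\end{equation}
Since $(z,w)$ is unimodular, this equation holds if and only if
$(r,Q(b))=y\cdot(z,w)$ for some $y\in R$, and then $y$ is unique. Substituting
$r=yz$ in Lemma~\ref{lem:frames} identifies the subscheme with $T$.

Put $S=\Spec O_F[x,y,z]/(xyz-\pi)$. Then $T$ is open in the hypersurface
$Q(b)-yw=0$ of the affine space over $S$ with coordinates $a,b,w$. The partial
derivatives of this equation with respect to the $b_i$ and $w$ are the entries of
$b$ and $-y$. They generate the unit ideal on $T$, because $(yza,b)$ is unimodular.
Hence $T\to S$ is smooth. In particular, $T$ is flat over $O_F$.

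Now let $R$ be an $F$-algebra. Then $\ell'=\lambda\ell$, and $2x$ and $r$ are
units. By Lemma~\ref{lem:generic}, an $R$-point of $\wt P$ lies over $M^{\Kra}$ if
and only if $\CF=R\,(\Pi+\pi)v\oplus\CG$. By Lemma~\ref{lem:key}, this means that
$(z,w)$ and $(r,Q(b))$ span the same line, that is, $\rho=0$. So $T_\eta$ is the
preimage of $M^{\Kra}_\eta=M^{\spl}_\eta$.

Thus $T$ and the preimage of $M^{\spl}$ are flat closed subschemes of $\wt P$ with
the same generic fiber. By density, they are equal.
\end{proof}

\subsection{The special fiber}
Since $T\to S$ is smooth, $T_s$ is the union of the smooth divisors $T_x$, $T_y$,
$T_z$ on which $x$, $y$, $z$ vanish, and no two of them share a component. Since $T$
is locally a product with $\BG_m^3$ over $M^{\spl}$, the irreducible components of
$T_s$ are exactly the preimages of those of $M^{\spl}_s$. Hence $T_x,T_y,T_z$ are
the preimages of smooth divisors $D_x,D_y,D_z$ in $M^{\spl}$. Put $\Exc=D_z$.

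\begin{proposition}\label{prop:components}
\leavevmode
\begin{enumerate}
\item The divisor $\Exc$ is nonempty and irreducible, and $\Exc=\tau^{-1}(*)$ as
schemes.
\item The divisor $D_x$ is empty if $k=0$, and has one irreducible component
otherwise.
\item The divisor $D_y$ is empty if $n-2k=1$, has two irreducible components if
$n-2k=2$, and has one if $n-2k\geq3$.
\item Every irreducible component of $D_x$ or $D_y$ meets $\Exc$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $T$. Both $T_x$ and $T_z$ are open in
$\{Q(b)=yw\}\times\BA^{2k+1}_\kappa$. This is irreducible, since $Q(b)-yw$ is a
nondegenerate quadratic form in $n-2k+2\geq3$ variables. The scheme $T_y$ is open
in $C\times\BA^{2k+3}_\kappa$, where $C=\{b\neq0:Q(b)=0\}$. The cone $C$ is empty if
$n-2k=1$, is a union of two punctured lines if $n-2k=2$, and is irreducible if
$n-2k\geq3$.

If $k=0$, then $(a,xb)=xb$ is unimodular, so $T_x$ is empty. All the other
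components just listed do occur, and they meet $T_z$. Indeed, over any extension of
$\kappa$, every choice of $b\neq0$ and $(a,x)\neq0$ gives a point of $T_z$ with
$(y,z,w)=(Q(b),0,1)$.

It remains to compute $\tau^{-1}(*)$. The module $\CF_k$ is generated by $\CG$ and a
vector $zv+u$ with $u\in N_k^-$. The operator $\Pi+\pi$ kills $\CG$ and $u$, and it
sends $v$ to a generator of the line $\CF_k^0$. So its zero scheme on $\CF_k$ is
$z=0$. Now apply Lemma~\ref{lem:worst}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme $M^{\spl}$ is flat and projective with generic fiber $\BP^{n-1}_F$, so it
has dimension $n$. The scheme $S$ has semi-stable reduction. So does $T$, which is
smooth over $S$. Each condition in the definition passes from $U\times\BG_m^3$ to
$U$, so $M^{\spl}$ has semi-stable reduction by Theorem~\ref{thm:coord}. In
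particular, the components of $M^{\spl}_s$ are smooth of dimension $n-1$.

Let $\wt Z_1,\dots,\wt Z_d$ be the components other than $\Exc$. By
Proposition~\ref{prop:components}, we have $d\geq1$ and $\tau(\Exc)=\{*\}$, and each
$\tau(\wt Z_i)$ contains $*$. The sets $\tau(\wt Z_i)$ are closed and irreducible. By
Corollary~\ref{cor:away}, they cover $M^{\loc}_s$ and none contains another. They
are therefore the irreducible components of $M^{\loc}_s$. Hence $d=c$, and
$\tau(\wt Z_i)=Z_i$ after renumbering. The value of $c$ is given by
Proposition~\ref{prop:components}(ii) and (iii).
\end{proof}

\begin{remark}
As in \cite[\S2]{HLS}, we took $\phi$ to be split. Over a local field, every vertex
lattice is the orthogonal sum of $\pi$-modular hyperbolic planes and a self-dual
lattice with an orthogonal basis \cite{Jac}. So its dual has a decomposition as in
\eqref{eq:AB} with $Q$ nondegenerate, and the proof applies to nonsplit forms as
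well. The only change occurs when $n-2k=2$ and $Q$ is anisotropic. The two
components of $D_y$ are then defined over a quadratic extension of $\kappa$ and are
conjugate.
\end{remark}

\section{Resolution of singularity}\label{sec:resolution}

\subsection{The blow-up of the worst point}\label{sec:blowup}
\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $M^{\mathrm{bl}}$ be the blow-up of $M^{\loc}$ at $*$. It is flat over $O_F$,
because the Rees algebra has no $\pi$-torsion. Proposition~\ref{prop:lift} gives a
morphism $M^{\mathrm{bl}}\to M^{\spl}$ over $M^{\loc}$. By
Proposition~\ref{prop:components}(i), $\tau^{-1}(*)=\Exc$ is an effective Cartier
divisor. So the universal property of the blow-up gives a morphism
$M^{\spl}\to M^{\mathrm{bl}}$ over $M^{\loc}$. The two morphisms are mutually inverse
on generic fibers, hence everywhere by density. Finally, $\wt Z_i$ is the closure of
$\wt Z_i\setminus\Exc=\tau^{-1}(Z_i\setminus\{*\})$, so it is the strict transform of
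$Z_i$.
\end{proof}

\subsection{Exceptional divisor}
We also recover the description of $\Exc$ in \cite[\S4]{HLS}.

\begin{proposition}
The divisor $\Exc$ is the blow-up of $\BP(A_\kappa\oplus B_\kappa)=\BP^{n-1}_\kappa$
along $\BP(A_\kappa)=\BP^{2k-1}_\kappa$, the latter being empty if $k=0$.
\end{proposition}

\begin{proof}
Where $z=0$, the coordinate $w$ is a unit, and \eqref{eq:rho} becomes $r=0$. So
$\Exc\subset P_s$ is defined by $\CF=N_k^-$ and $\lambda\ell=0$. It therefore
classifies the pairs of lines $\ell\subset B_R$ and $\ell'\subset A_R\oplus B_R$ such
that the projection to $B_R$ maps $\ell'$ into $\ell$. This is the usual incidence
description of the blow-up.
\end{proof}

\section{Applications to the moduli problem}\label{sec:applications}

\subsection{A moduli description}
Let $\{f,h\}=(f,\lambda h)$ be the symmetric form on $N_k$ obtained by restricting
$(\,,\,)$ to $\Lambda_k$. We compute it on $\CH$ at a point of $\wt P$. Since
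$\lambda\CH\subset\CH'$, it descends to $\CH/\CG$. It vanishes on
$N_k^-\times N_k^-$ by \eqref{eq:perp}, and $\{v,v\}=2Q(b)$ by \eqref{eq:values}.
Since $\lambda v-rv'\in N_{n-k}^-$, we also have $\{u,v\}=r(u,v')$ for $u\in N_k^-$.
So if $h_1,h_2\in\CH$ have coordinates $(z_1,w_1)$, $(z_2,w_2)$ under
\eqref{eq:plane}, then
\begin{equation}\label{eq:form}
  \{h_1,h_2\}=2Q(b)z_1z_2-r(z_1w_2+z_2w_1).
\end{equation}

\begin{theorem}\label{thm:moduli}
An $R$-point of $M^{\Kra}$ lies in $M^{\spl}$ if and only if
\begin{equation}\label{eq:condition}
  2\{f,h\}\,(\Pi+\pi)h=\{h,h\}\,(\Pi+\pi)f
\end{equation}
for all local sections $f$ of $\CF_k$ and $h$ of $N_k$ with $(\Pi+\pi)h\in\CF_k^0$.
\end{theorem}

\begin{proof}
The question is local, so we may lift the point to $\wt P$. The condition on $h$
says that $h\in\CH$; let $(z_1,w_1)$ be its coordinates. Both sides of
\eqref{eq:condition} are linear in $f$ and vanish for $f\in\CG$. So we may take $f$
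with coordinates $(z,w)$. By \eqref{eq:form}, the difference of the two sides is
\[
  \bigl(2z_1\{f,h\}-z\{h,h\}\bigr)(\Pi+\pi)v=2z_1^2\rho\cdot(\Pi+\pi)v.
\]
As $(\Pi+\pi)v$ generates a line, this vanishes for all $h$ if and only if $\rho=0$.
This is the equation of $M^{\spl}$ found in \S\ref{sec:equation}.
\end{proof}

\subsection{The Kr\"amer model}
By \cite{Luo}, the strengthened spin condition cuts out $M^{\loc}$ in $M^{\naive}$.
The next theorem can therefore be read as saying that the Kr\"amer condition implies
it.

\begin{theorem}[{\cite[Thm.~1.4.1]{HLS}}]\label{thm:kra}
We have $M^{\Kra}=M^{\nspl}$.
\end{theorem}

\begin{proof}
Let $K\subset\wt P$ be the preimage of $M^{\Kra}$. On $K$ we have
$(\Pi+\pi)v\in\CF_k$, so $x\rho=0$ by Lemma~\ref{lem:key}. We also have
$\{\CF_k,\CF_k\}=0$ by (LM2) and (LM4), so $z\rho=0$ by \eqref{eq:form}. The quotient
of $O_F[a,b,x,r,z,w]/(xr-\pi)$ by $(x,z)$ is the domain $\kappa[a,b,r,w]$, in which
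$\rho=-wr$ is nonzero. Hence
\[
  (x\rho,z\rho)=(\rho)\cap(x,z).
\]
So $K$ lies in the scheme-theoretic union of $T$ and $E=\{x=z=0\}\subset\wt P$.

Regard $M^{\loc}$ as a closed subscheme of $\Gr(n,\Lambda_k\otimes_{O_{F_0}}O_F)$ via
$\CF_k$, and map $\wt P$ to this Grassmannian via $\CF$. The preimage of $M^{\loc}$
contains $T$. It also contains $E$: there $\pi=0$ and $\CF=N_k^-$, so $E$ maps to the
reduced point $*$. The preimage therefore contains $K$.
\end{proof}

\end{document}
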